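\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mbox{\textsc{opt}}}
\newcommand{\ALG}{\mbox{\textsc{alg}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A simple $7/5$-approximation for a memory allocation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bin packing with splittable items and at most two parts per bin, a model for allocating two-port memories. In 2006, Epstein and van Stee announced an efficient algorithm with absolute approximation ratio $7/5$. We give a short proof that this ratio can be achieved in $O(n\log n)$ time, by repeatedly packing the smallest item with as much of the largest item as fits. The proof uses one explicit weight function and needs no information about the structure of an optimal packing. It also bounds the asymptotic ratio by $4/3$. A change of algorithm is unavoidable: we show that the original algorithm exceeds $7/5$ on infinitely many inputs.
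\end{abstract}

\section{Introduction}

Processors with private memories waste space when their demands are uneven, and processors that all share one memory have to wait for each other. As a compromise, Chung et al.~\cite{CGMV} proposed memories that serve at most two processors each. Allocating such memories is a bin packing problem. The input consists of $n$ items of positive sizes $s_1,\dots,s_n$, which may exceed 1. Items may be cut into parts arbitrarily. A bin holds at most $k$ parts, of total size at most 1, and the number of bins is to be minimized. Throughout this paper, $k=2$.

We write $\ALG$ for the number of bins used by an algorithm and $\OPT$ for the minimum number. The \emph{absolute approximation ratio} of the algorithm is the supremum of $\ALG/\OPT$ over all inputs. Its \emph{asymptotic approximation ratio} is the limit superior of this quotient as $\OPT\to\infty$.

Chung et al.\ proved that the problem is NP-hard and gave a $3/2$-approximation. The main result of Epstein and van Stee~\cite{ES06} is an efficient algorithm stated to have absolute ratio $7/5$. Their proof represents an optimal packing by a forest, adjusts item weights along its trees, treats three ways in which the algorithm can halt, and ends with a check of many small cases. The journal version~\cite{ES11} claims only a ratio arbitrarily close to $7/5$. Epstein, Levin and van Stee~\cite{ELS} gave an approximation scheme, which reaches every fixed ratio above 1 in polynomial time by much heavier means. A scheme for the dual problem, where the bin size is minimized, is due to Jaykrishnan and Levin~\cite{JL}.

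\paragraph{Our results}
We prove that a greedy algorithm running in $O(n\log n)$ time has absolute approximation ratio at most $7/5$ and asymptotic ratio at most $4/3$. The proof is self-contained and occupies Sections~\ref{sec:weights} and~\ref{sec:alg}.

This gives the full guarantee announced in~\cite{ES06}, but with a different algorithm. As a statement about the particular algorithm of that paper, \cite[Theorem~3]{ES06} is false. We give counterexamples in Section~\ref{sec:old}, which is independent of the proof.

Several ingredients come from earlier work. Our greedy step is the ``Robin Hood'' rule~\cite{MTW} for building the tables of Walker's alias method~\cite{Walker}. From~\cite{ES06} we take the ideas of combining a weight bound with a size bound, and of giving extra weight to items that do not fit with the available small items. On $(0,1]$, our weight function is a symmetric threshold function, like some of the dual feasible functions of classical bin packing~\cite{FS}. The new point is a subadditive formula that extends it to all sizes. This formula replaces the whole analysis of the optimal packing.

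\section{A lower bound on the optimal packing}
\label{sec:weights}

Fix a parameter $y$ with $0<y\le 1/3$. It is used only in the analysis and will be chosen later.

\begin{definition}
The \emph{weight} of an item or part of size $s>0$ is
\[
w(s)=\lceil s-y\rceil+\lceil s\rceil+\lceil s+y\rceil .
\]
\end{definition}

Thus $w(s+1)=w(s)+3$, and
\begin{equation}
\label{eq:table}
w(s)=\begin{cases}
2 & \text{if } 0<s\le y,\\
3 & \text{if } y<s\le 1-y,\\
4 & \text{if } 1-y<s\le 1.
\end{cases}
\end{equation}

\begin{lemma}
\label{lem:opt}
The total weight of the items is at most $6\cdot\OPT$.
\end{lemma}
\begin{proof}
Adding the inequalities
\begin{align*}
\lceil u+v-y\rceil &\le \lceil u-y\rceil+\lceil v\rceil,\\
\lceil u+v\rceil &\le \lceil u+y\rceil+\lceil v-y\rceil,\\
\lceil u+v+y\rceil &\le \lceil u\rceil+\lceil v+y\rceil
\end{align*}
gives $w(u+v)\le w(u)+w(v)$. Hence cutting items into parts never decreases the total weight. By (\ref{eq:table}), a part of weight 4 can share a bin only with a part of weight 2, so the parts in any bin weigh at most 6 together.
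\end{proof}

The second lemma measures the weight that disappears when a bin is filled from two items and the excess is kept as a single item.

\begin{lemma}
\label{lem:full}
Let $0<a\le 1$ and $a+b>1$. If $a\le 2y$ or $y=1/3$, then
\[
w(a)+w(b)-w(a+b-1)\ge 4 .
\]
\end{lemma}
\begin{proof}
The difference $w(a+b)-w(b)$ counts the points of the form $i-y$, $i$ or $i+y$, with $i$ an integer, in the interval $[b,a+b)$. Since $y\le1/3$, these points are at least $y$ apart, so the difference is at most $\lceil a/y\rceil$.

By (\ref{eq:table}) we have $\lceil a/y\rceil=w(a)-1$. Indeed, both sides are 1 if $a\le y$, both are 2 if $y<a\le 2y$, and both are 3 in the remaining case, where $y=1/3$ and $2/3<a\le1$. Therefore
\[
w(a+b-1)=w(a+b)-3\le w(a)+w(b)-4. \qedhere
\]
\end{proof}

\section{A $7/5$-approximation}
\label{sec:alg}

An item is \emph{large} if its size exceeds 1. Next Fit packs the items one after another, using one open bin. It closes this bin as soon as it is full or holds two parts, and an item that does not fit completely continues in the next bin. Our algorithm is given in Figure~\ref{fig:alg}. Ties are broken arbitrarily, and an iteration of step 1 is called a \emph{round}.

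\begin{figure}[hbt]
\begin{center}
\fbox{
\begin{minipage}{0.95\textwidth}
\begin{enumerate}
\item Repeat the following as long as at least two items remain, the smallest size $a$ is at most 1, and the largest size $b$ is more than $1/2$.

Put a smallest item into a new bin, and add as much of a largest other item as fits. If $a+b>1$, the unpacked rest remains as an item of size $a+b-1$.
\item Pack the remaining items with Next Fit, starting in a new bin.
\end{enumerate}
\end{minipage}
}
\end{center}
\caption{The greedy algorithm}
\label{fig:alg}
\end{figure}

As an example, take four items of size $0.51$ and two of size $0.98$. The rounds have $(a,b)=(0.51,0.98)$, $(0.49,0.98)$, $(0.47,0.51)$ and $(0.51,0.51)$, and step 2 opens a fifth bin for a rest of size $0.02$. An optimal packing halves the two items of size $0.98$ and uses four bins.

\begin{theorem}
\label{th:main}
The greedy algorithm runs in $O(n\log n)$ time. On every input,
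\[
\ALG\le\frac{4\cdot\OPT+1}{3}
\qquad\text{and}\qquad
\ALG\le\frac75\cdot\OPT .
\]
\end{theorem}

Each round reduces the number of items and takes $O(\log n)$ time with a balanced search tree. Step 2 takes $O(n)$ arithmetic operations, if a run of bins filled by a single item is reported by its length. (Some such convention is needed for any algorithm, since sizes are unbounded.)

To bound $\ALG$, we distinguish whether or not a large item reaches step 2. Inputs with $\OPT=2$ need one more argument, which we give last.

\subsection{A large item reaches step 2}

In this case step 1 stopped because only one item was left or because $a>1$. Either way, all remaining items are large, so Next Fit fills all of its bins except perhaps the last. The largest size never increases in a round, because $a+b-1\le b$. Hence $b>1$ in every round, and all bins of step 1 are full as well. Thus $\ALG=\lceil\sum_i s_i\rceil$, and the packing is optimal.

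\subsection{No large item reaches step 2}
\label{sec:nolarge}

Suppose that there are $r$ rounds and that $m$ items reach step 2. Either $m\le1$ or all these items have size at most $1/2$. Therefore
\[
\ALG=r+\lceil m/2\rceil .
\]
If $r=0$, this equals $\lceil n/2\rceil$ and the packing is optimal. So assume $r\ge1$. Let $t$ be the largest value of $a$ in any round, and put
\[
y=\min\{t/2,\ 1/3\}.
\]
Then $0<y<t$, and in every round $a\le 2y$ or $y=1/3$.

The \emph{potential} is the sum of $w(s)+2s$ over the sizes $s$ of the remaining items. By Lemma~\ref{lem:opt}, and since the total size is at most $\OPT$, the initial potential is at most $8\cdot\OPT$. Each round decreases the potential by at least 6:
\begin{itemize}
\item If $a+b>1$, the total weight drops by at least 4 by Lemma~\ref{lem:full}, and the total size drops by 1.
\item If $a+b\le1$, the total weight drops by $w(a)+w(b)\ge 2+3$ and the total size drops by more than $1/2$, because $b>1/2>y$.
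\end{itemize}

At the start of a round with $a=t$, no item is smaller than $t$. From then on, at most one item at a time is smaller than $t$, since a round removes the smallest item and creates at most one new item. So all but at most one of the final $m$ items have weight at least 3, and the possible exception has weight 2. As sizes are positive, the final potential is strictly more than
\[
3m-1\ \ge\ 6\lceil m/2\rceil-4 .
\]
This is also true for $m=0$. Altogether,
\[
8\cdot\OPT>6r+6\lceil m/2\rceil-4=6\cdot\ALG-4 .
\]
Dividing by 2 and using integrality, we obtain
\begin{equation}
\label{eq:main}
3\cdot\ALG\le 4\cdot\OPT+1 .
\end{equation}
For $\OPT\ge5$, this implies $\ALG\le\frac75\cdot\OPT$. For $\OPT=1,3,4$ it gives $\ALG\le1,4,5$ respectively, which is also within the ratio $7/5$.

\subsection{The optimal packing has two bins}

It remains to treat the situation of Section~\ref{sec:nolarge} with $r\ge1$ and $\OPT=2$. Here $n\le4$ and the total size is at most 2. We claim that the first round leaves at most two items, of total size at most 1. The algorithm packs such items into one bin, so the claim gives $\ALG=2$.

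Let $n\le3$. If $a+b>1$ in the first round, then the first bin is full and at most two items remain, so the claim holds. Otherwise at most one item remains, and its size is at most $b<1$.

Let $n=4$, with $s_1\le s_2\le s_3\le s_4$. Two bins hold only four parts, so the optimal packing consists of two pairs of uncut items. If it pairs $s_4$ with $s_1$, then $s_1+s_4\le1$ and $s_2+s_3\le1$. If it pairs $s_4$ with another item, then both sums are at most $s_2+s_4\le1$. Hence the first round packs $s_1$ and $s_4$ completely and leaves a total size of at most 1. The claim and Theorem~\ref{th:main} are proved. \hfill$\square$

\section{The algorithm of Epstein and van Stee}
\label{sec:old}

We now explain why the algorithm had to be changed. In~\cite{ES06}, items of size at most $1/2$ are called small and items with size in $(1/2,1]$ are called medium. The algorithm there treats the medium items from largest to smallest. A medium item that fits with the smallest remaining small item shares a bin with it. Otherwise, two bins are used for the medium item and the two largest small items. If this exhausts the small items, everything else is packed with Next Fit. The algorithm has further steps and exceptional rules, including the repacking of certain outputs with 3 or 10 bins, but none of them applies to the inputs below.

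\begin{theorem}
For every integer $j\ge2$, there is an input with $\OPT\le5j+2$ on which the algorithm of~\cite{ES06} uses $7j+3>\frac75(5j+2)$ bins.
\end{theorem}
\begin{proof}
Let $\eps=1/(50j)$. Take $4j+1$ small items of size $2\eps$, $2j$ medium items of size $1-\eps$, one medium item of size $3/5$, and one large item of size $3j+6/5$.

The algorithm packs each item of size $1-\eps$ with two small items, using $4j$ bins in total. The item of size $3/5$ shares one bin with the last small item. Next Fit then needs $3j+2$ bins for the large item. This makes $7j+3$ bins.

For a better packing, halve $j$ of the small items and put one half with each item of size $1-\eps$. This takes $2j$ bins. Put the other $3j+1$ small items and the item of size $3/5$ into $3j+2$ separate bins. The free space in these bins is $(3j+1)(1-2\eps)+2/5\ge 3j+6/5$, so the large item can be spread over them.
\end{proof}

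For $j=2$ the ratio is at least $17/12$. The reduction to finitely many cases in~\cite[Section~5.3]{ES06} misses this family. In the notation used there, it infers $x_{1a}+x_2+x_3\ge\frac34x_{1b}+14$ from $x_3\ge14$, which fails when $x_{1b}$ is large. Our examples exceed $\frac75(5j+2)$ by only $1/5$, so they are consistent with the weaker claim of~\cite{ES11}.

\section{Conclusions}

One greedy rule and one subadditive weight function suffice for an absolute approximation ratio of $7/5$, and by (\ref{eq:main}) for an asymptotic ratio of $4/3$. We have not determined the exact ratios of the greedy algorithm. The example in Section~\ref{sec:alg} shows that its absolute ratio is at least $5/4$. It would also be interesting to find similar weight functions for $k\ge3$.

\end{document}
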